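\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\od}{\mathrm{d}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\oB}{\mathcal{B}}
\newcommand{\oC}{\mathcal{C}}
\newcommand{\oG}{\mathcal{G}}
\newcommand{\oH}{\mathcal{H}}
\newcommand{\oK}{\mathcal{K}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\fj}{\mathsf{j}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gev}{\operatorname{Gev}}
\newtheorem*{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[prop]
\newtheorem{remark}{Remark}[prop]
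\newtheorem{cor}{Corollary}[prop]

\title{Convergence and divergence of the Bremmer series for Maxwell's equations in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wave splitting turns Maxwell's equations into two coupled one-way equations. Iteration of the coupling gives the Bremmer series, whose $n$th term is the field that has been reflected $n$ times. We find the exact smoothness of the source that guarantees convergence of this series in the time domain, for lossless, non-dispersive, anisotropic media.

The medium may be merely measurable in the horizontal variables, with a bounded derivative in depth. The one-way equations are then well posed, and the series converges geometrically, whenever the Laplace parameter satisfies $\RE s\geq C|s|^{1/2}$. In the time domain it converges for all times if the source is of Gevrey order less than two, and for a finite time at order two. Both conclusions are sharp. For an open set of stratified biaxial media, real-analytic ones included, there is a source of every Gevrey order greater than two for which the series diverges on every time interval and in every Sobolev space. The cause is a wave trapped at an optic axis. A restarted form of the series is shown to converge for all square integrable sources.
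\end{abstract}

\section{Introduction}

A wave field that is split into down- and up-going constituents can be computed by marching in depth. Where the medium changes with depth the constituents are coupled, and the coupling is restored by sweeping down and up repeatedly. The result is the series of Bremmer~\cite{Bremmer}. Its multi-dimensional form~\cite{Corones,deHoop} underlies numerical methods for direct scattering~\cite{vanStralen} and the treatment of multiple reflections in inverse scattering~\cite{Malcolm}. Jonsson~\cite{Jonsson} constructed the splitting for Maxwell's equations in anisotropic heterogeneous media, after the acoustic case in~\cite{JdH}, and named the Bremmer series as its next application.

Whether the series represents the transient field is understood in one dimension. There it may diverge at a fixed real frequency~\cite{Atkinson}, but it converges in the time domain~\cite{Gray}. For acoustic waves in several dimensions two kinds of results are available. De Hoop~\cite{deHoop} obtained convergence for large real values of the Laplace parameter, which does not allow the transform to be inverted. Gustafsson~\cite{Gustafsson} obtained time-domain convergence for a class of dispersive media, and treated non-dispersive media by approximation. To our knowledge the convergence of the series itself in a non-dispersive medium has remained undecided. The difficulty is that the coupling operator is singular where down- and up-going waves coalesce. Microlocal one-way theory removes these waves by damping~\cite{Stolk}, whereas the series has to account for them.

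The present paper decides the question for the media of~\cite{Jonsson}. The answer depends on the smoothness of the source in time, and the threshold is the Gevrey class of order two. Below the threshold the series converges in energy, for all times and in every medium with a bounded depth derivative. Such sources include pulses of compact support. Above the threshold, and in particular for $C^\infty$ sources, the series can diverge at once. This happens under an explicit open condition on the medium and its first derivative at a single depth, so no smoothness or smallness of the medium prevents it.

For the convergence we measure Cauchy data by the energy of the field that they radiate into the medium frozen at their depth. In this norm the estimates have absolute constants. For the divergence we multiply the coupling by a complex number $\kappa$, so that the Bremmer series becomes a Taylor series evaluated at $\kappa=1$. Near a suitable optic axis a wave of frequency $\omega$ is trapped in a layer of thickness $\omega^{-1/2}$. For some $|\kappa|<1$ this wave grows like $\exp(c\,\omega^{1/2}t)$.

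Several tools are borrowed. The normalization-free form of the one-way equations is Kato's adiabatic evolution~\cite{Kato50}, and the weighted estimates are of Combes--Thomas type~\cite{CT}. The reduced system at the optic axis is a confining normal form of a conical crossing, \emph{cf.}~\cite{BD}. The passage from growing modes to the failure of estimates follows Lax~\cite{Lax}. For spectral splittings in rough, depth-independent electromagnetic waveguides we refer to~\cite{NR}.

The argument is divided into three propositions. In \S\ref{sec:form} we define the series and state the theorem. In \S\ref{sec:conv} we solve the one-way equations, prove convergence, and give the restarted series. In \S\ref{sec:axis} we construct the growing mode, and in \S\ref{sec:div} we turn it into a source for which the series diverges. The last section discusses the result. An integral is evaluated in Appendix~\ref{app:int}, and Appendix~\ref{app:ex} contains an explicit medium.

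\section{Directional decomposition and the Bremmer series}\label{sec:form}

\subsection{The two-way equations}

Write $x=(x',z)\in\RR^2\times\RR$ and $u=(E,H)$. Maxwell's equations are
\begin{equation}\label{maxwell}
M(x)\partial_tu+A(\partial)u=f,\qquad A(\partial)u=(-\nabla\times H,\ \nabla\times E),
\end{equation}
with $u=f=0$ for $t\leq0$. Here $A(\partial)=\sum A_j\partial_j$ with real symmetric matrices $A_j$. The matrix $J=A_3$ has norm one, and $\langle Ju,u\rangle=2\RE(E\times\bar H)_3$ is the vertical flux.

The medium is $M=\operatorname{diag}(\epsilon,\mu)$, or more generally any bounded, uniformly positive, Hermitian $6\times6$ matrix function. We scale time so that $M\geq I$. We assume that $z\mapsto M(\cdot,z)$ is continuous and piecewise $C^1$ with values in $L^\infty(\RR^2)$, and that
\[
\|\partial_zM\|_\infty\leq\Lambda
\]
for a constant $\Lambda>0$. The medium is \emph{stratified} if $M=M(z)$.

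Let $s$ be the Laplace parameter, $\tau=\RE s>0$, and $L=L(s)=sM+A(\partial)$. Unmarked norms are $L^2$ norms. Since $A(\partial)$ is skew-adjoint on $H(\mathrm{curl})^2$ and $\e^{w}L\e^{-w}=L-w'J$ for $w=w(z)$, we have
\begin{equation}\label{energy}
\|L^{-1}f\|\leq\tau^{-1}\|f\|,\qquad
\|\e^{w}L^{-1}f\|\leq2\tau^{-1}\|\e^{w}f\|\quad\text{if }|w'|\leq\tau/2 .
\end{equation}
The second estimate follows first for bounded $w$, and then by truncation for $w$ bounded below.

Eliminating $E_3$ and $H_3$ from $Lu=f$ gives the two-way equation
\begin{equation}\label{twoway}
(\partial_z+\Ac)F=N
\end{equation}
for the transverse part $F=(E_1,E_2,H_1,H_2)$ of $u$. Up to the ordering and signs of the components, $\Ac$ is the system's matrix of~\cite{Jonsson}. We identify transverse vectors with six-vectors whose vertical components vanish. The source $f=JN$ then gives the right-hand side $N$.

\subsection{Preliminaries}

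Let $X=H^{-1/2}(\mathrm{curl};\RR^2)^2$. The transverse trace maps $H(\mathrm{curl})^2$ of either half-space boundedly onto $X$~\cite{Cessenat}. For $\phi\in X$ and $y\in\RR$ the equation
\[
Lu=J\phi\,\delta(z-y)
\]
has a unique solution $u=\oG(y)\phi$ in $L^2(\RR^3)$. It is found by subtracting an extension of $\phi$ to $z>y$ and applying $L^{-1}$. Its transverse part jumps by $\phi$ at $z=y$, and we denote its trace at depth $z\neq y$ by $G(z,y)\phi$.

Let $L_y$ and $\oG_y$ be the operators $L$ and $\oG(y)$ of the \emph{frozen} medium $M_y(x')=M(x',y)$. Define $P^+(y)\phi$ and $-P^-(y)\phi$ to be the traces of $\oG_y\phi$ at $y+0$ and $y-0$. Restricting $\oG_y\phi$ to $\pm(z-y)>0$ gives $\oG_yP^\pm\phi$. Hence $P^\pm$ are complementary projections, onto the down- and up-going data. The splitting matrix is the involution
\[
\oB=P^+-P^- .
\]
A Fourier transform in $z$ identifies $\oB$ with the principal value $(\pi\iu)^{-1}\int_{\iu\RR}(\Ac-\lambda)^{-1}\od\lambda$ used in~\cite{Jonsson}. In a stratified medium, at horizontal wave vector $\xi$, it is the sign of the $4\times4$ matrix $\Ac(s,\xi,z)$, that is, $\pm1$ on the spectral subspaces with $\pm\RE\lambda>0$.

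We measure data at depth $y$ by
\begin{equation}\label{norm}
|\phi|_y=\|\oG_y\phi\| .
\end{equation}
For fixed $s$ this norm is equivalent to that of $X$, uniformly in $y$. Also $|\oB\phi|_y=|\phi|_y$. The frozen problem depends analytically on $s$ and on $M_y\in L^\infty$. Therefore $\oB$ is holomorphic in $s$ and piecewise $C^1$ in depth, as an operator on $X$.

\subsection{Formulation of the problem}

Let $\oL=(\oL^+\ \oL^-)$ be a composition operator, whose columns span the ranges of $P^\pm$. With $F=\oL W$ and $\Ac\oL=\oL\mathcal V$, equation \eqref{twoway} becomes
\[
(\partial_z+\mathcal V)W=-\oL^{-1}(\partial_z\oL)W+\oL^{-1}N .
\]
The diagonal blocks of $\oL^{-1}\partial_z\oL$ describe transmission. We keep them in the one-way operators, just as the first term of Bremmer's series contains the WKB amplitude. Differentiating $P^\pm\oL^\pm=\oL^\pm$ shows that the off-diagonal blocks, which describe reflection, are those of $\oL^{-1}\Theta\oL$, where
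\begin{equation}\label{theta}
\Theta=(\partial_zP^+)P^++(\partial_zP^-)P^-=\tfrac12(\partial_z\oB)\oB .
\end{equation}
Note that $\Theta\oB=-\oB\Theta$ and $\Theta\oB-\oB\Theta=\partial_z\oB$. The pair of one-way operators is thus $\partial_z+\Ac-\Theta$, whatever the normalization of $\oL$. Put $\oC u=J\Theta F$. The \emph{Bremmer series} $\sum u_n$ is defined by
\begin{equation}\label{bremmer}
(L-\oC)u_0=f,\qquad (L-\oC)u_{n+1}=-\oC u_n .
\end{equation}
Where it converges, the generating function $u^\kappa=\sum\kappa^nu_n$ satisfies
\begin{equation}\label{deformed}
\bigl(L-(1-\kappa)\oC\bigr)u^\kappa=f .
\end{equation}

The terms in the time domain are the inverse Laplace transforms of the $u_n$. For Gevrey sources in a general medium the inversion is along the contour \eqref{contour} below. In a stratified medium it can be done for any square integrable source, along a vertical line for each $\xi$; see \S\ref{ssec:fixed}. We say that the series \emph{diverges on} $(0,T)$ if, for every $l$, the terms $u_n$ fail to lie in a bounded subset of $H^{-l}((0,T)\times\RR^3)$.

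Let $\Gev(\theta,R)$ be the set of smooth functions $f:\RR\to L^2(\RR^3)^6$ that vanish for $t\leq0$ and satisfy, for some $C$,
\[
\sup_t\|\partial_t^kf(t)\|\leq CR^k(k!)^\theta,\qquad k=0,1,\dots
\]
Let $\Gev(\theta)$ be the union over $R$. It contains non-zero functions of compact support when $\theta>1$.

The divergence will come from the following configuration. The plane waves $u\,\e^{\iu\omega(p\cdot x-t)}$ of the medium $M(0)$, with slowness $p=(p',p_3)\in\RR^3$, have polarizations in $\oK=\ker(A(p)-M(0))$.

\begin{defn}
A stratified medium that is $C^1$ near $z=0$ has a \emph{trapping optic axis} $p$ at $z=0$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $\dim\oK=2$, the number $p_3$ is a double root of the quartic $q\mapsto\det(A(p',q)-M(0))$, and the other two roots are simple.
\item[(ii)] Let $\fj$ and $\fh$ be the $2\times2$ matrices of the forms $\langle Ju,u\rangle$ and $\langle\partial_zM(0)u,u\rangle$ on $\oK$. Then $\det(\fh-\lambda\fj)$ has two non-real roots $\lambda$.
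\end{enumerate}
\end{defn}

Condition (ii) forces $\fj$ to be invertible and indefinite, so one polarization carries energy down and another carries it up. In particular $p'\neq0$, since $p'=0$ would make $\fj$ definite. For real symmetric $\epsilon,\mu$ the optic axes of a biaxial medium depend continuously on the medium. Among such media the conditions are therefore open in $(M(0),\partial_zM(0))$. By Appendix~\ref{app:ex} they hold for
\begin{equation}\label{example}
\mu=I,\qquad \epsilon(z)=\begin{pmatrix}14&0&-7\\0&15&\sin z\\-7&\sin z&14\end{pmatrix}.
\end{equation}

\begin{thm}
There is an absolute constant $c_0>0$ for which the following holds.
\begin{enumerate}
\item In every medium, if $f\in\Gev(2,R)$, then $\|u_n(t)\|\leq C2^{-n}$ locally uniformly for $t<c_0(\Lambda R)^{-1/2}$, and $\sum u_n$ is the solution of \eqref{maxwell}. If $f\in\Gev(\theta)$ with $\theta<2$, this holds for all $t$.
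\end{enumerate}
Suppose in addition that the medium is stratified and has a trapping optic axis.
\begin{enumerate}
\item[2.] There is a constant $C_1$, depending on the medium, such that for every large $R$ the series diverges on $(0,C_1R^{-1/2})$ for some $f\in\Gev(2,R)$.
\item[3.] There is a source $f\in\bigcap_{\theta>2}\Gev(\theta)$ for which the series diverges on $(0,T)$ for every $T>0$.
\end{enumerate}
The sources in parts 2 and 3 have compact support in $t$ and $z$. If $M$ is smooth, they are smooth in all variables.
\end{thm}

\section{Convergence of the series}\label{sec:conv}

Let $\oH$ be the space of $u\in L^2(\RR^3)^6$ whose transverse part $F$ lies in $L^2(\RR;X)$, with
\[
\|u\|_\oH^2=\|u\|^2+\tau\int_\RR|F(z)|_z^2\,\od z .
\]
The small parameter of the problem is
\[
\gamma=\Lambda|s|/\tau^2 .
\]

\begin{prop}\label{prop:conv}
There is an absolute constant $C_0\geq1$ such that, if $C_0\gamma\leq1/2$, then:
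\begin{enumerate}
\item For $f\in L^2(\RR^3)^6$ and $N\in L^2(\RR;X)$, the equation $(L-\oC)u=f+JN$ has a unique solution in $\oH$.
\item This equation is a pair of one-way problems. If $f=0$ and $N=P^\pm N$, then $F=P^\pm F$. If moreover $N$ vanishes for $\pm(z-y)<0$, so does $u$.
\item The terms of \eqref{bremmer} are holomorphic in $s$, they satisfy
\[
\|u_n\|_\oH\leq C_0\tau^{-1}(C_0\gamma)^n\|f\|,
\]
and $\sum u_n=L^{-1}f$.
\end{enumerate}
\end{prop}

\begin{remark}
Apart from holomorphy, the proof uses only that $sM$ is bounded, that $\RE(sM)\geq\tau$, and that $\|\partial_z(sM)\|\leq\gamma\tau^2$. It applies unchanged to a lossy or dispersive medium, at real frequencies as well, when $sM$ is replaced by an admittance with these properties.
\end{remark}

The proposition also gives a convergent scheme for every $s$ in the right half-plane. We add an artificial loss and remove it by iteration, as is done with shifted Laplacian preconditioners~\cite{EVO}. Put
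\begin{equation}\label{shift}
\varrho(s)=4C_0\Lambda+2(C_0\Lambda|\IM s|)^{1/2}.
\end{equation}
If $\tau\geq\varrho(s)$, then $\Lambda\tau$ and $\Lambda|\IM s|$ are both at most $\tau^2/(4C_0)$, so $C_0\gamma\leq1/2$.

\begin{cor}\label{cor:restart}
Let $\RE s>0$, $\varrho=\varrho(s)$, $Q=1+\varrho/\tau$ and $0<\varepsilon<1$. Let $S_nf$ be the sum of the first $n$ Bremmer terms at the parameter $s+\varrho$, and define
\[
v_0=0,\qquad v_{k+1}=S_n(f+\varrho Mv_k).
\]
There is a constant $C$, depending only on $\|M\|_\infty$, such that
\[
\|v_k-L(s)^{-1}f\|\leq2\varepsilon\tau^{-1}\|f\|
\quad\text{if}\quad n\geq\log_2(CQ/\varepsilon),\quad k\geq2Q\log(1/\varepsilon).
\]
\end{cor}

By Plancherel's theorem on the line $\RE s=1/T$, this scheme converges in $L^2((0,T)\times\RR^3)$ as $\varepsilon\to0$, for every square integrable source. At high frequency it uses $O(T(\Lambda|s|)^{1/2})$ sweeps, up to logarithms. The iterates need not be causal, since $\varrho$ is not holomorphic.

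\subsection{Estimates in the local norm}

\begin{lemma}\label{lem:local}
Let $\gamma\leq1$. The following hold with an absolute constant $C$.
\begin{enumerate}
\item[(a)] $|\Theta(y)\phi|_y\leq2\gamma\tau|\phi|_y$.
\item[(b)] $\|\e^{\tau|z-y|/4}\oG(y)\phi\|\leq C|\phi|_y$.
\item[(c)] Let $\Omega$ be a horizontal slab of thickness $1/\tau$ with one face at depth $y$. If $Lu=f$ in $\Omega$, then the trace $\phi$ of $u$ on that face satisfies
\[
|\phi|_y\leq C\bigl(\|u\|_{L^2(\Omega)}+\tau^{-1}\|f\|_{L^2(\Omega)}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiate the frozen problem with respect to the medium, keeping the jump fixed. This shows that $\frac12(\partial_y\oB)\phi$ is the trace at depth $y$ of $-sL_y^{-1}(\partial_yM_y)\oG_y\phi$. Hence $\Theta\phi$ is the trace of
\[
v=L_y^{-1}g,\qquad g=-s(\partial_yM_y)\oG_y\oB\phi,\qquad \|g\|\leq\gamma\tau^2|\phi|_y .
\]
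If $\mathbf 1$ is the indicator function of $z>y$, then $\oG_y\Theta\phi=\mathbf 1v-L_y^{-1}\mathbf 1g$. By \eqref{energy} both terms have norm at most $\|g\|/\tau$.

(b) Let $v=\oG_y\phi$ and $\chi=\min(1,\tau|z-y|)$. Then $L_y(\chi v)=\chi'Jv$. The right-hand side is supported in $|z-y|\leq1/\tau$ and has norm at most $\tau\|v\|$. Thus \eqref{energy} gives $\|\e^{\tau|z-y|/2}v\|\leq C|\phi|_y$. Next,
\[
\oG(y)\phi=v-L^{-1}s(M-M_y)v,\qquad |s(M-M_y)|\leq\gamma\tau^2|z-y|\leq C\tau\e^{\tau|z-y|/4}.
\]
A second application of \eqref{energy} proves (b).

(c) Let $\chi$ decrease linearly from $1$ at depth $y$ to $0$ on the other face. Extend $v=\chi u$ by zero outside $\Omega$. Then $L_yv=\pm J\phi\,\delta(z-y)+g$, where $g$ vanishes outside $\Omega$ and
\[
g=\chi f+\chi'Ju+s(M_y-M)\chi u\quad\text{in }\Omega .
\]
So $\|g\|\leq\|f\|_{L^2(\Omega)}+2\tau\|u\|_{L^2(\Omega)}$. Since $\pm\oG_y\phi=v-L_y^{-1}g$, the estimate follows.
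\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}, parts 1 and 3}

Squaring (c) and integrating in $y$ gives
\begin{equation}\label{Linv}
\|L^{-1}f\|_\oH\leq C\tau^{-1}\|f\| .
\end{equation}
Now apply (c) to $\oG(y)\phi$ at depth $z$, with the slab on the side away from $y$. Together with (b) this gives
\[
|G(z,y)\phi|_z+\|\oG(y)\phi\|_{L^2(\RR^2\times(z,z+1/\tau))}\leq C\e^{-\tau|z-y|/4}|\phi|_y .
\]
For any $v$ we have $\|v\|^2=\tau\int\|v\|^2_{L^2(\RR^2\times(z,z+1/\tau))}\od z$. By Young's inequality, the solution $v=\int\oG(y)N(y)\,\od y$ of $Lv=JN$ therefore satisfies
\begin{equation}\label{jumpsource}
\|v\|_\oH^2\leq C\tau^{-1}\int|N(y)|_y^2\,\od y .
\end{equation}

Define $\mathcal Tu=\int\oG(y)\Theta(y)F(y)\,\od y$, so that $L\mathcal Tu=\oC u$. By (a) and \eqref{jumpsource},
\[
\|\mathcal Tu\|_\oH^2\leq C\tau^{-1}(\gamma\tau)^2\tau^{-1}\|u\|_\oH^2=C\gamma^2\|u\|_\oH^2 .
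\]
Choose $C_0\geq1$ so that $\|\mathcal T\|\leq C_0\gamma/2$ and the constant in \eqref{Linv} is at most $C_0/2$. If $C_0\gamma\leq1/2$, then $\|\mathcal T\|\leq1/4$.

A square integrable solution of $Lu=0$ vanishes. Hence the equation in part 1 is equivalent to $(1-\mathcal T)u=L^{-1}f+v$, and this has a unique solution. In particular
\[
u_n=K^n(1-\mathcal T)^{-1}L^{-1}f,\qquad K=-(1-\mathcal T)^{-1}\mathcal T,\qquad\|K\|\leq C_0\gamma .
\]
This gives the bound in part 3. The sum is $L^{-1}f$, because $1-K=(1-\mathcal T)^{-1}$. All these operators are holomorphic in $s$ on the space $\oH$, whose topology does not depend on $s$. \qed

\subsection{Proof of Proposition~\ref{prop:conv}, part 2}

Let $G$ be the integral operator on $L^2(\RR;X)$ with kernel $G(z,y)$. We first show that
\begin{equation}\label{comm}
\oB G=G\oB+G(\partial_z\oB)G .
\end{equation}
It suffices to apply both sides to a continuous $N$ of compact support.

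Replace the medium on each slab $z_k<z<z_{k+1}$, $z_k=kh$, by $M_{z_k}$, and mark the resulting operators by $h$. Let $F^h=G^hN$. Restricted to the $k$th slab and extended by zero, $F^h$ is generated in the frozen medium by the restriction of $N$ and by jumps on the two faces. The frozen Green's operator commutes with $\oB(z_k)$. Applying $\oB(z_k)$ therefore gives a solution that still vanishes outside the slab. Summing over $k$ we obtain
\[
\oB^hF^h=G^h\oB^hN+\sum_kG^h(\cdot,z_k)\bigl(\oB(z_k)-\oB(z_{k-1})\bigr)F^h(z_k).
\]
For fixed $s$, \eqref{energy} and the trace theorem show that, as operators on $X$, the kernels $G^h$ and $h^{-1}(G^h-G)$ are $O(\e^{-\tau|z-y|/4})$ uniformly in $h$. The kernel $G$ is strongly continuous off the diagonal. So the Riemann sums converge as $h\to0$, and \eqref{comm} follows.

For $f=0$ the one-way equation reads $F=G(N+\Theta F)$. By \eqref{comm} and $\oB\Theta+\partial_z\oB=\Theta\oB$, it implies $\oB F=G(\oB N+\Theta\oB F)$. Uniqueness shows that $\oB N=\pm N$ implies $\oB F=\pm F$.

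Finally let $N=P^+N$ vanish for $z<y$. Replace the medium in $z<y$ by $M_y$. The solution in the modified medium has $F=P^+F$. In $z<y$ it is a square integrable, source-free solution in a frozen medium, so there it also has $F=P^-F$. Thus $F$ vanishes for $z<y$, and then so do the vertical components. This field solves the original problem as well. The other sign is treated in the same way. \qed

\subsection{Proof of the Theorem, part 1}

Let $f\in\Gev(2,R)$. Integration by parts gives $\|f(s)\|\leq C\tau^{-1}(R/|s|)^k(k!)^2$ for every $k$. Since $\min_kk!\,r^{-k}\leq2\e^{-r/2}$ for $r>0$, we get
\[
\|f(s)\|\leq C\tau^{-1}\exp\bigl(-(|s|/R)^{1/2}\bigr).
\]
The terms in the time domain are
\begin{equation}\label{contour}
u_n(t)=\frac1{2\pi\iu}\int_{\RE s=\varrho(s)}\e^{st}u_n(s)\,\od s .
\end{equation}
On and to the right of the contour, Proposition~\ref{prop:conv} gives $\|u_n(s)\|\leq C2^{-n}\|f(s)\|$. By \eqref{shift} the integral converges, and is $O(2^{-n})$, when $2t(C_0\Lambda R)^{1/2}<1$. For $t\leq0$ it vanishes, as is seen by moving the contour to the right.

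The sum of the integrands is $\e^{st}L(s)^{-1}f(s)$. By \eqref{energy} its contour can be moved to a vertical line, which gives the solution of \eqref{maxwell}. We take $c_0=(4C_0)^{-1/2}$. If $\theta<2$, then $\Gev(\theta)\subset\Gev(2,R)$ for every $R>0$. \qed

\subsection{Proof of Corollary~\ref{cor:restart}}

The solution $u=L(s)^{-1}f$ satisfies $u=L(s+\varrho)^{-1}(f+\varrho Mu)$. In the norm $\|M^{1/2}\cdot\|$ the operator $\varrho L(s+\varrho)^{-1}M$ has norm at most $\varrho/(\tau+\varrho)=1-1/Q$. Proposition~\ref{prop:conv} gives
\[
\|S_n-L(s+\varrho)^{-1}\|\leq2C_02^{-n}/(\tau+\varrho).
\]
Hence $e_k=\|M^{1/2}(v_k-u)\|$ satisfies $e_0\leq\|f\|/\tau$ and
\[
e_{k+1}\leq(1-1/Q+C'2^{-n})e_k+C'2^{-n}\|f\|/\tau ,
\]
where $C'$ depends only on $\|M\|_\infty$. If $C'2^{-n}\leq\varepsilon/(2Q)$, then $e_k\leq(\e^{-k/(2Q)}+\varepsilon)\|f\|/\tau$. \qed

\section{The coupling near an optic axis}\label{sec:axis}

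From now on the medium is stratified and has a trapping optic axis $p$ at $z=0$. Constants may depend on the medium. For $\RE\sigma>0$ and large $\omega$ we set
\begin{equation}\label{scaling}
s_\omega=-\iu\omega+\omega^{1/2}\sigma,\qquad\xi=\omega p',\qquad z=\omega^{-1/2}\zeta,\qquad F=\e^{\iu\omega p_3z}\Psi(\zeta).
\end{equation}
The matrix $\Ac$ is homogeneous of degree one in $(s,\xi)$. So $\partial_z+\Ac$ becomes $\omega^{1/2}(\partial_\zeta+\Ac_\omega)$, where, locally uniformly in $\zeta$,
\begin{equation}\label{expand}
\Ac_\omega(\zeta)=\omega^{1/2}\Ac^0+\Ac^1(\zeta)+o(1),\qquad\Ac^0=\Ac(-\iu,p',0)+\iu p_3 .
\end{equation}
Let $G_\omega=(\partial_\zeta+\Ac_\omega)^{-1}$ on $L^2(\RR;\CC^4)$. By \eqref{energy}, $\|G_\omega\|\leq1/\RE\sigma$.

By (i), zero is a semisimple double eigenvalue of $\Ac^0$. We identify its eigenspace with $\oK$ and denote the spectral projection by $\Pi$. Let $\fm>0$ be the matrix of $\langle M(0)u,u\rangle$ on $\oK$. Then
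\begin{equation}\label{reduced}
\Pi\Ac^1(\zeta)\Pi=\fa(\zeta):=\fj^{-1}(\sigma\fm-\iu\zeta\fh).
\end{equation}
To see this, note that $J(\Ac+\iu p_3)$ is the Schur complement, on the transverse components, of $sM(z)+\iu A(p)$. At $s=-\iu$, $z=0$ this matrix is skew-Hermitian with kernel $\oK$. Hence $\Pi$ is $J$-orthogonal, and the first variations of the matrix and of its Schur complement have the same compression to $\oK$. That compression is $\sigma\fm-\iu\zeta\fh$.

An eigenpair of $\fa$ satisfies $\RE\lambda\,\langle\fj\psi,\psi\rangle=\RE\sigma\,\langle\fm\psi,\psi\rangle$, so $\lambda$ is never imaginary. At $\zeta=0$ there is one eigenvalue in each open half-plane, and by continuity this holds for all real $\zeta$. By (ii) it also holds when $\sigma=0$ and $\zeta\neq0$. Define
\[
\Theta^0=\tfrac12(\partial_\zeta\sgn\fa)\sgn\fa\quad\text{on }\oK,\qquad\Theta^0=0\quad\text{on }\ker\Pi .
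\]
For a small fixed $d>0$, let $\Theta_\omega(\zeta)=\omega^{-1/2}\Theta(s_\omega,\omega p',z)$ for $|z|\leq d$, and let $\Theta_\omega=0$ elsewhere.

\begin{prop}\label{prop:mode}
There are $\sigma,\nu\in\CC$ with $\RE\sigma>0$ and $|1-\nu|<1$, and there is $d>0$, such that:
\begin{enumerate}
\item The equation $\psi'+\fa\psi=\nu\Theta^0\psi$ has a non-zero solution in $L^2(\RR;\oK)$.
\item $\Theta_\omega\to\Theta^0$ uniformly on $\RR$ as $\omega\to\infty$.
\item $\Theta_\omega G_\omega$ converges in norm to a compact operator with the eigenvalue $1/\nu$.
\item For large $\omega$ there are numbers $\kappa_\omega\to1-\nu$ and functions $F_\omega(z)$, supported in $|z|<d$, with $\|F_\omega\|=1$, $\|\partial_zF_\omega\|\leq C\omega$ and
\[
\bigl\|\bigl(\partial_z+\Ac-(1-\kappa_\omega)\Theta\bigr)F_\omega\bigr\|\leq C\e^{-c\omega^{1/2}}
\]
at $(s,\xi)=(s_\omega,\omega p')$, where $c>0$.
\end{enumerate}
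\end{prop}

\subsection{Proof of Proposition~\ref{prop:mode}, part 1}

\paragraph{Normal form.}
Choose a basis of $\oK$ in which $\fj=\operatorname{diag}(1,-1)$ and $\fm$ is diagonal. The scalar part of $\fa$ is removed by multiplying $\psi$ by a factor $\exp(c_1\zeta+\iu c_2\zeta^2)$ with $c_2$ real. This does not change $\Theta^0$, and it preserves Gaussian decay. With $m_0=\frac12\operatorname{tr}\fm$ and $h_0=\frac12\operatorname{tr}\fh$, the traceless part of $\fa$ is $\sigma\alpha+\zeta\beta$, where
\[
\alpha=m_0\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\beta=-\iu\begin{pmatrix}h_0&\fh_{12}\\-\bar\fh_{12}&-h_0\end{pmatrix}.
\]
Here $\beta^2=b^2I$ with $b^2=|\fh_{12}|^2-h_0^2$, which is positive by (ii). Take $b>0$ and put
\[
r=m_0h_0/b^2,\qquad\tilde\alpha=\alpha+\iu r\beta,\qquad a=(m_0^2+r^2b^2)^{1/2}.
\]
From $\alpha\beta+\beta\alpha=-2\iu m_0h_0I$ we find that $\tilde\alpha/a$ and $\beta/b$ are anticommuting involutions. Also $\sigma\alpha+\zeta\beta=\sigma\tilde\alpha+(\zeta-\iu r\sigma)\beta$. Introduce
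\[
y=b^{1/2}(\zeta-\iu r\sigma),\qquad\varsigma=ab^{-1/2}\sigma .
\]
After a constant change of basis, the system's matrix in the variable $y$ is $\left(\begin{smallmatrix}y&\varsigma\\\varsigma&-y\end{smallmatrix}\right)$. Its sign is obtained by dividing by a square root of $y^2+\varsigma^2$. Formula \eqref{theta} then gives the coupling $\vartheta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with the function $\vartheta$ below. The equation of part 1 becomes
\begin{equation}\label{model}
\psi'+\begin{pmatrix}y&\varsigma-\nu\vartheta\\\varsigma+\nu\vartheta&-y\end{pmatrix}\psi=0,\qquad
\vartheta=\frac{\varsigma}{2(y^2+\varsigma^2)} .
\end{equation}

The real $\zeta$-axis is mapped to a horizontal line. Since $b|r|<a$, this line lies in the strip $|\IM y|<\RE\varsigma$, where \eqref{model} is regular. At each end of the strip the system has a recessive solution, unique up to a factor. It decays like a power of $y$ times $\e^{-y^2/2}$, and can be chosen locally holomorphic in $(\varsigma,\nu)$; see~\cite{Wasow}. It is therefore enough to find a solution of \eqref{model} on the real $y$-axis that is recessive at both ends, with $\RE\varsigma>0$ and $|1-\nu|<1$.

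\paragraph{Perturbation of a trapped wave.}
For $\nu=0$ and $\varsigma_0=\iu\sqrt2$ there is the solution
\[
\psi=(\psi_1,\psi_2)=(y,\,-1/\varsigma_0)\,\e^{-y^2/2}.
\]
Let $\Gamma$ be the real axis, indented below $-\sqrt2$ and above $\sqrt2$. For $\varsigma$ near $\varsigma_0$ the poles $y=\pm\iu\varsigma$ stay off $\Gamma$. If also $\RE\varsigma>0$, then $\Gamma$ can be deformed to the real axis without crossing them.

Let $\psi_\pm$ be the solutions on $\Gamma$ that are recessive at $\pm\infty$, normalized to equal $\psi$ at $(\varsigma_0,0)$. Their Wronskian $W(\varsigma,\nu)=\det(\psi_-,\psi_+)$ is independent of $y$, is holomorphic near $(\varsigma_0,0)$, and vanishes there. Denote the traceless matrix in \eqref{model} by $Z$, and a derivative in a parameter by a dot. At $(\varsigma_0,0)$ we have $\det(\psi,\dot\psi_\pm)'=-\det(\psi,\dot Z\psi)$. Integrating from the two ends gives
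\[
\dot W=\int_\Gamma\det(\psi,\dot Z\psi)\,\od y=\int_\Gamma(\dot Z_{21}\psi_1^2-\dot Z_{12}\psi_2^2)\,\od y .
\]
Consequently
\begin{equation}\label{wronsk}
\begin{split}
\partial_\varsigma W&=\int_\Gamma(y^2+\tfrac12)\e^{-y^2}\od y=\sqrt\pi,\\
\partial_\nu W&=\frac{\iu}{\sqrt2}\int_\Gamma\frac{y^2-\frac12}{y^2-2}\,\e^{-y^2}\od y=:\sqrt\pi\,w .
\end{split}
\end{equation}
By the implicit function theorem, $W$ vanishes on a curve $\varsigma=\varsigma_0-w\nu+O(\nu^2)$.

Appendix~\ref{app:int} shows that $\IM w>0$. So we can fix an angle $\varphi$, slightly less than $\pi/2$, with $\RE(w\e^{\iu\varphi})<0$. For $\nu=|\nu|\e^{\iu\varphi}$ with $|\nu|>0$ small, both $\RE\varsigma>0$ and $|1-\nu|<1$ hold. \qed

\subsection{Proof of Proposition~\ref{prop:mode}, part 2}

Put $\sigma'=\omega^{-1/2}\sigma$ and $\rho=|\sigma'|+|z|$. By (i), for small $\rho$ a $C^1$ similarity reduces $\Ac(-\iu+\sigma',p',z)+\iu p_3$ to two scalar blocks and a $2\times2$ block $\fb(\sigma',z)$. We take the similarity to be the identity at $\rho=0$, in a basis adapted to $\Pi$. By \eqref{reduced}, as $\rho\to0$,
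\[
\fb=\fb^0+o(\rho),\qquad\partial_z\fb=\partial_z\fb^0+o(1),\qquad\fb^0=\fj^{-1}(\sigma'\fm-\iu z\fh).
\]
The matrix $\fb^0$ is homogeneous in $(\sigma',z)$. It has one eigenvalue in each open half-plane for all $\sigma'$ on the closed ray through $\sigma$ and all real $z$, provided that $\rho\neq0$. By compactness, $\fb^0/\rho$ stays in a compact set of matrices without imaginary eigenvalues. The sign is a smooth function near this set. Hence, for small $\rho$,
\[
\sgn\fb=\sgn\fb^0+o(1),\qquad\partial_z\sgn\fb=\partial_z\sgn\fb^0+o(1/\rho),
\]
with $\sgn\fb^0=O(1)$ and $\partial_z\sgn\fb^0=O(1/\rho)$.

The signs of the scalar blocks do not depend on $z$, because $\Ac$ has no imaginary eigenvalue when $\RE s>0$. The derivative of the similarity contributes $O(1)$ to $\Theta$. After multiplication by $\omega^{-1/2}$, we conclude that $\Theta_\omega\to\Theta^0$ locally uniformly in $\zeta$. We also conclude, for $d$ small, that
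\begin{equation}\label{tail}
|\Theta_\omega(\zeta)|+|\Theta^0(\zeta)|\leq C(1+|\zeta|)^{-1}+C\omega^{-1/2}.
\end{equation}
Together these give uniform convergence. \qed

\subsection{Proof of Proposition~\ref{prop:mode}, part 3}

The operator $\partial_\zeta+\fa$ is injective on $L^2(\RR;\oK)$. Indeed, a solution of the homogeneous equation satisfies $\langle\fj\psi,\psi\rangle'=-2\RE\sigma\,\langle\fm\psi,\psi\rangle$. An integrable monotone function on $\RR$ is zero, so $\psi=0$.

Let $N_\omega\rightharpoonup N$ in $L^2$ along a sequence $\omega\to\infty$. The functions $\Psi_\omega=G_\omega N_\omega$ are bounded in $L^2$. Let $\Psi$ be a weak limit point. Dividing the equation by $\omega^{1/2}$ and using \eqref{expand} gives $\Ac^0\Psi=0$, so $\Psi=\Pi\Psi$.

Next apply $\Pi$ to the equation. Since $\Pi\Ac^0=0$, the functions $\Pi\Psi_\omega$ are bounded in $H^1_{\rm loc}$, and in the limit
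\[
\Psi'+\fa\Psi=\Pi N .
\]
By injectivity this determines $\Psi=:G^0N$. The operator $G^0$ is bounded on $L^2$ and into $H^1_{\rm loc}$.

Now $\Theta^0=\Theta^0\Pi$ tends to zero at infinity. By Rellich's theorem, $\Theta^0G^0$ is compact and $\Theta^0G_\omega N_\omega\to\Theta^0G^0N$ strongly. As this holds for every weakly convergent sequence, $\Theta^0G_\omega\to\Theta^0G^0$ in norm. By part 2 the same is true of $\Theta_\omega G_\omega$.

If $\psi$ is the solution from part 1, then $\psi=\nu G^0\Theta^0\psi$. So $\Theta^0\psi$ is non-zero and is an eigenvector of $\Theta^0G^0$ with eigenvalue $1/\nu$. \qed

\subsection{Proof of Proposition~\ref{prop:mode}, part 4}

An isolated eigenvalue of finite multiplicity persists under perturbations of small norm~\cite[\S IV.3.5]{KatoBook}. Hence $\Theta_\omega G_\omega$ has eigenvalues $1/\nu_\omega\to1/\nu$. Applying $G_\omega$ to an eigenvector gives $\Psi_\omega\neq0$ with
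\[
\Psi_\omega=\nu_\omega G_\omega\Theta_\omega\Psi_\omega .
\]
Let $c'=\frac12\RE\sigma$. The weighted estimate in \eqref{energy} gives
\[
\|\e^{c'|\zeta|}\Psi_\omega\|\leq C\|\e^{c'|\zeta|}\Theta_\omega\Psi_\omega\| ,
\]
and the right-hand side is finite because $\Theta_\omega$ has compact support. By \eqref{tail}, its part from outside a fixed large interval can be absorbed on the left. Thus $\|\e^{c'|\zeta|}\Psi_\omega\|\leq C\|\Psi_\omega\|$ for large $\omega$.

Return to the variable $z$ by \eqref{scaling}. Multiply by a smooth cutoff that is supported in $|z|<d$ and equals one for $|z|\leq d/2$, and normalize. This defines $F_\omega$, and we put $\kappa_\omega=1-\nu_\omega$. The residual comes only from the derivative of the cutoff, so it is $O(\e^{-c'd\omega^{1/2}/2})$. The bound on $\partial_zF_\omega$ follows from the equation. \qed

\section{Divergence in the time domain}\label{sec:div}

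\subsection{The series at a fixed horizontal wave vector}\label{ssec:fixed}

We need two elementary facts about stratified media.

First, an eigenvalue $\lambda$ of $\Ac(s,\xi,z)$, with full field vector $u$, satisfies $\RE\lambda\,\langle Ju,u\rangle=\tau\langle Mu,u\rangle$. Hence $|\RE\lambda|\geq\tau$. The contour integral for $P^\pm$ and Cramer's rule then give, for some integer $q$,
\begin{equation}\label{poly}
|\Theta(s,\xi,z)|\leq C(|s|+|\xi|)^q\qquad\text{for }\RE s\geq1/2 .
\end{equation}

Second, $\Ac/s$ is a smooth function of $M$ and $\xi/s$. At $\xi=0$ its eigenvalues are real and bounded away from zero. So for small $|\xi/s|$ the projections $P^\pm$ belong to two well separated groups of eigenvalues, and $|\Theta|\leq C$.

It follows from \eqref{energy} that, for fixed $\xi$, the operator $L^{-1}\oC$ has norm at most $1/4$ on $L^2(\RR;\CC^6)$ throughout a half-plane $\RE s\geq C(1+|\xi|)$. There the terms \eqref{bremmer} are holomorphic and decrease geometrically, and $\sum\kappa^nu_n$ is the unique solution of \eqref{deformed} for $|\kappa|\leq1$.

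Inversion on a vertical line thus defines $u_n(t,\xi,z)$ and $u^\kappa(t,\xi,z)$ for every source of at most exponential growth in $t$. They depend causally on the source, and continuously on $\xi$ when the source is fixed. Where \eqref{contour} applies, a deformation of the contour shows that the two definitions agree.

\medskip
Write $\tau_\omega=\RE s_\omega=\omega^{1/2}\RE\sigma$.

\begin{prop}\label{prop:div}
There are $\eta_0>0$ and $C$ with the following property. Given $0<\eta<\eta_0$ and $l\geq0$, for every sufficiently large $\omega$ there is a source $f_\omega$ such that:
\begin{enumerate}
\item It is supported in $0\leq t\leq7\eta$, $|z|\leq d$, its horizontal Fourier transform is supported in $|\xi-\omega p'|\leq1$, and
\[
\sup_t\|\partial_t^kf_\omega(t)\|\leq\e^{-\eta\tau_\omega}C^k(\omega+k^2)^k,\qquad k\geq0 .
\]
\item If a source agrees with $f_\omega$ for $|\xi-\omega p'|\leq1$, then its Bremmer terms satisfy
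\[
\sup_n\|u_n\|_{H^{-l}((0,6\eta)\times\RR^3)}\geq\e^{\eta\tau_\omega}.
\]
\end{enumerate}
\end{prop}

\begin{remark}
Relaxing the iteration does not remove the divergence. With a fixed factor $0<\beta<1$ the increments are $\beta(1-\beta+\beta K)^nu_0$. Their generating function in $\chi$ is $\beta(1-(1-\beta)\chi)^{-1}u^\kappa$, with $\kappa=\beta\chi/(1-(1-\beta)\chi)$. The disc $|\chi|<1$ is mapped onto a disc tangent to the unit circle at $\kappa=1$. The latter contains $1-\nu$ if $|\nu|$ is chosen small enough in Proposition~\ref{prop:mode}, and the proof below then applies.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:div}, part 1}

Fix $\xi=\omega p'$ and put $D(s)=L(s)-(1-\kappa_\omega)\oC(s)$. Let $U$ be the six-vector with transverse part $F_\omega$ whose vertical components solve the vertical equations of $L(s_\omega)U=0$. By Proposition~\ref{prop:mode},
\[
\|U\|\leq C,\qquad r_\omega:=D(s_\omega)U,\qquad\|r_\omega\|\leq C\e^{-c\omega^{1/2}}.
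\]

Choose a step function of Gevrey order $3/2$ and rescale it to a function $g$ with $g=0$ for $t\leq0$ and $g=1$ for $t\geq\eta$. For $\omega\geq\eta^{-4}$,
\[
|\partial_t^kg|\leq(Ck^{3/2}/\eta)^k\leq C^k(\omega+k^2)^k .
\]
Bounds of the last form are preserved by products, with a new $C$. They are also preserved by a fixed number of differentiations, at the cost of a power of $\omega$.

Consider the field
\begin{equation}\label{growing}
v(t,z)=g(t)\e^{s_\omega t}U(z).
\end{equation}
Let $\Phi(s)$ be the Laplace transform of $g'(t)\e^{s_\omega t}$, which is entire. The transform of $v$ is $\Phi(s)U/(s-s_\omega)$. Therefore $v$ solves \eqref{deformed}, with $\kappa=\kappa_\omega$, for the source whose transform is
\[
\Phi(s)Y(s)+\frac{\Phi(s)}{s-s_\omega}\,r_\omega,\qquad Y(s)=\frac{D(s)-D(s_\omega)}{s-s_\omega}\,U .
\]
The function $Y$ is holomorphic for $\RE s>0$. By \eqref{poly}, and Cauchy's estimate near $s_\omega$, it satisfies $\|Y(s)\|\leq C(|s|+\omega)^q$ for $\RE s\geq1$.

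The first term of the source can thus be inverted on the line $\RE s=1$, although $\tau_\omega$ is large. The result vanishes for $t\leq0$. For $t\leq1$ its $k$th time derivative has norm at most
\[
C\omega^q\sup_t\bigl|\partial_t^{k+q+2}(g'\e^{s_\omega t})\bigr| .
\]
Since $g'$ is supported in $[0,\eta]$, this is at most
\begin{equation}\label{raw}
\omega^{C}\e^{\eta\tau_\omega}C^k(\omega+k^2)^k .
\end{equation}
The second term of the source is $g(t)\e^{s_\omega t}r_\omega$. Choose $\eta_0<1/7$ with $7\eta_0\RE\sigma<c$. Then this term also obeys \eqref{raw} for $t\leq7\eta$.

Multiply the source by $\e^{-3\eta\tau_\omega}g(7\eta-t)$ and call the result $\tilde f(t,z)$. For large $\omega$ it satisfies the estimate in part 1. We set
\[
f_\omega(t,x)=\tilde f(t,z)\,b_\omega(x'),
\]
where $\|b_\omega\|=1$ and the Fourier transform of $b_\omega$ is smooth and supported in a ball about $\omega p'$. The radius of the ball is at most one and is chosen below. \qed

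\subsection{Proof of Proposition~\ref{prop:div}, part 2}

By the uniqueness and causality in \S\ref{ssec:fixed}, the generating function for the source $\tilde f$ at $\xi=\omega p'$ is
\[
u^{\kappa_\omega}=\e^{-3\eta\tau_\omega}v\qquad\text{for }t\leq6\eta .
\]
Interpolation between $\|F_\omega\|=1$ and $\|F_\omega\|_{H^1}\leq C\omega$ gives $\|F_\omega\|_{H^{-l}}\geq(C\omega)^{-l}$. We test \eqref{growing} against a function of $z$ that nearly realizes this norm, multiplied by a bump in $(5\eta,6\eta)$ with the phase of $\e^{s_\omega t}$. This produces a test function $\phi(t,z)$ of unit $H^l$ norm with
\[
|\langle u^{\kappa_\omega},\phi\rangle|\geq\omega^{-C_l}\e^{2\eta\tau_\omega}
\]
for large $\omega$.

Keep $\tilde f$, $\kappa_\omega$ and $\phi$ fixed. The pairing is continuous in $\xi$. Choose the ball supporting the transform of $b_\omega$ so small that the pairing changes there by at most half its modulus.

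Now test the three-dimensional fields against $\phi(t,z)b_\omega(x')$. This function has $H^l$ norm $O(\omega^l)$, and it sees only wave vectors in the ball. Since $u^{\kappa_\omega}=\sum\kappa_\omega^nu_n$, we obtain
\[
\tfrac12\omega^{-C_l}\e^{2\eta\tau_\omega}\leq\frac{C\omega^l}{1-|\kappa_\omega|}\,\sup_n\|u_n\|_{H^{-l}((0,6\eta)\times\RR^3)} .
\]
As $|\kappa_\omega|\to|1-\nu|<1$, the claim follows for large $\omega$. \qed

\subsection{Proof of the Theorem, parts 2 and 3}

Let $f=\sum_jf_{\omega_j}$, where $f_{\omega_j}$ is given by Proposition~\ref{prop:div} with $\eta=\eta_j$ and $l=j$. We let $\omega_j$ increase so fast that the balls $|\xi-\omega_jp'|\leq1$ are disjoint, that $\omega_j\geq\e^{1/\eta_j}$, and that $\eta_j\tau_{\omega_j}\geq2j$. By part 2 of the proposition, the series diverges on $(0,T)$ whenever $T\geq6\eta_j$ for all large $j$.

For part 2 of the Theorem, take $\eta_j=\eta$ constant. We have
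\[
\e^{-\eta\tau_\omega/2}\omega^k\leq(C/\eta^2)^k(k!)^2,\qquad k^{2k}\leq\e^{2k}(k!)^2 .
\]
The remaining factors $\e^{-\eta\tau_{\omega_j}/2}$ are summable. Hence $f\in\Gev(2,R)$ with $R=C/\eta^2$, and the series diverges on $(0,6\eta)=(0,C_1R^{-1/2})$.

For part 3, let $\eta_j\to0$. For each $\theta>2$ we have $\eta_j\tau_{\omega_j}/2\geq\omega_j^{1/\theta}$ for large $j$, since $\eta_j\geq1/\log\omega_j$. Moreover $\exp(-\omega^{1/\theta})\omega^k\leq C_\theta^k(k!)^\theta$. The finitely many remaining summands lie in $\Gev(2)$. Hence $f\in\Gev(\theta)$.

Finally, suppose that $M$ is smooth. On $|z|\leq d$ the $z$-derivatives of $\Ac$ and $\Theta$ have polynomial bounds like \eqref{poly}. By the differential equation for $\Psi_\omega$, each $z$-derivative of $U$ and $r_\omega$ costs only a power of $\omega$. The same is true of $x'$-derivatives of $b_\omega$. The factors $\e^{-\eta_j\tau_{\omega_j}}$ absorb these powers, so $f$ is smooth. \qed

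\section{Discussion of the result}

One exponent governs both halves of the theorem. In the local norm, reflection takes place at a rate of at most $2\Lambda|s|/\RE s$ per unit depth, and a one-way wave decays over a depth of order $1/\RE s$. The series therefore converges when $(\RE s)^2$ dominates $\Lambda|s|$. At a trapping optic axis both estimates are attained at once, since down- and up-going waves coalesce while their vertical velocities stay away from zero. The Gevrey order two cannot be improved, and neither can the dependence $R^{-1/2}$ of the time of convergence.

The physical problem is $\kappa=1$, and it conserves energy. The growth belongs only to the expansion in the number of reflections. Accordingly it can be removed by reorganizing the series, as in Corollary~\ref{cor:restart}.

The negative result has the following limits. It concerns the series that counts reflections, which is independent of the normalization of the composition operator. If transmission terms are iterated too, as in~\cite{deHoop}, the series depends on the normalization and \eqref{model} has to be recomputed. We prove that the sequence of terms is unbounded, and make no claim on the regularity of an individual term for the sources of parts 2 and 3. The growth rate in Proposition~\ref{prop:mode} comes from a perturbation argument, and we have not estimated the frequency at which it would be seen in a computation. Finally, isotropic media have no trapping optic axes. Part 1 of the Theorem applies to them, but their own threshold may be less restrictive and is not determined here.

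\appendix

\section{The integral in the Wronskian}\label{app:int}

The half-residues at $y=\pm\sqrt2$ in \eqref{wronsk} contribute the real number $\frac34\pi\e^{-2}$ to $\partial_\nu W$. The imaginary part comes from the principal value. Write
\[
\frac{y^2-\frac12}{y^2-2}=1+\frac{3/2}{y^2-2}.
\]
The Hilbert transform of a Gaussian is given by Dawson's integral,
\[
\mathrm{p.v.}\!\int_\RR\frac{\e^{-y^2}}{a-y}\,\od y=2\sqrt\pi\,\e^{-a^2}\int_0^a\e^{t^2}\od t .
\]
Partial fractions then give
\[
\mathrm{p.v.}\!\int_\RR\frac{\e^{-y^2}}{y^2-2}\,\od y=-2\sqrt\pi\,\e^{-2}\int_0^1\e^{2t^2}\od t .
\]
Hence
\[
w=\frac{3\sqrt\pi}{4}\,\e^{-2}+\frac{\iu}{\sqrt2}\Bigl(1-3\e^{-2}\int_0^1\e^{2t^2}\od t\Bigr).
\]
The imaginary part is positive, because
\[
\int_0^1\e^{2t^2}\od t=\sum_{n\geq0}\frac{2^n}{n!\,(2n+1)}
\leq1+\frac23+\frac25+\frac4{21}+\frac19\Bigl(\e^2-\frac{19}3\Bigr)<2.38<\frac{\e^2}3 .
\]

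\section{A medium with a trapping optic axis}\label{app:ex}

At $z=0$ the permittivity \eqref{example} has the principal values $7$, $15$ and $21$. Let $b=\sqrt{3/2}$ and $p=b(3,0,1)$. For slownesses $(3b,0,q)$ the two polarizations decouple, with the dispersion relations
\[
9b^2+q^2=15,\qquad14\,(9b^2-3bq+q^2)=147 .
\]
Their roots are $q=\pm b$ and $q=b,\,2b$. So $q=b$ is a double root and the other two are simple.

The equation $A(p)u=M(0)u$ reads $-p\times H=\epsilon E$, $p\times E=H$. A basis of $\oK$ is
\[
E=(0,1,0),\ \ H=b(-1,0,3)\qquad\text{and}\qquad E=-\tfrac b{21}(1,0,5),\ \ H=(0,1,0).
\]
This proves (i). The two forms are $2\RE(E\times\bar H)_3$ and $2\RE(E_2\bar E_3)$. In this basis
\[
\fj=2b\begin{pmatrix}1&0\\0&-\frac1{21}\end{pmatrix},\qquad
\fh=-\frac{5b}{21}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The roots of $\det(\fh-\lambda\fj)$ satisfy $\lambda^2=-25/84$, which proves (ii). The same computation applies when $\sin z$ is replaced by any non-zero smaller multiple of it, so the variation of the medium may be arbitrarily weak.

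\end{document}
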